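\documentclass[12pt,reqno,a4paper]{amsproc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}

\newcommand{\up}{{\uparrow}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}{Example}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{Dendroids with one-dimensional endpoint sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth plane dendroid. Lipham proved that if the endpoint set $E(X)$ is $1$-dimensional, then $X$ contains a Bellamy dendroid or a Cantor set of arcs. We sharpen this to a characterization: $E(X)$ is $1$-dimensional if and only if it contains a non-degenerate connected set, or $X$ contains a Lelek fan, less its vertex, whose endpoints belong to $E(X)$. We answer both of Lipham's questions by constructing a Suslinian Bellamy dendroid in which only the endpoints are accessible. A second example shows that smoothness cannot be omitted from either theorem. On the other hand, every rational dendroid has a zero-dimensional endpoint set, whether or not it is smooth or planar.
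\end{abstract}

\maketitle

\section{Introduction}

The endpoints of a dendrite always form a zero-dimensional set. For dendroids this can fail in two different ways, even among smooth dendroids in the plane. The endpoint set of the Lelek fan is totally disconnected and $1$-dimensional \cite{lel}, while Bellamy \cite{bel} found a smooth plane dendroid whose endpoint set is connected. Following Lipham \cite{lip}, we refer to any smooth plane dendroid of the second kind as a \textit{Bellamy dendroid}.

The main theorem of \cite{lip} states that a smooth plane dendroid $X$ with $1$-dimensional endpoint set $E(X)$ contains a Bellamy dendroid or a Cantor set of arcs. Neither conclusion forces $E(X)$ to be $1$-dimensional, as is shown by the Cantor fan and by Remark \ref{hairs} below. We will obtain an exact condition (Theorem \ref{main}): \textit{$E(X)$ is $1$-dimensional if and only if it contains a non-degenerate connected set, or the Lelek fan without its vertex embeds into $X$ so that endpoints go to endpoints.} In fact, the second alternative holds as soon as $E(X)$ has any hereditarily disconnected subset of positive dimension. The proof (\S3, \S4) adapts the separation arguments of \cite{lip} and then builds the fan directly. It does not use the theorems of \cite{bur,dich} on which the earlier result depends.

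It is natural to hope that the Bellamy alternative can be deleted from Lipham's theorem, so that every Suslinian smooth plane dendroid would have zero-dimensional endpoint set. Lipham asked whether a Bellamy dendroid can be Suslinian, and whether a Suslinian smooth plane dendroid must have an accessible point that is not an endpoint \cite[Questions 1 and 2]{lip}. In \S5 we show that the hoped-for statement is true for \textit{rational} dendroids, with no assumption of smoothness or planarity. In \S6 we show that it is false for Suslinian ones: \textit{there is a Suslinian Bellamy dendroid whose accessible points are precisely its endpoints.} Thus the first question has a positive answer and the second has a negative answer.

An example of Minc and Tymchatyn \cite[\S5.3]{lip} shows that planarity is needed in Theorem \ref{main}. In \S7 we show that smoothness is needed too. There is a Suslinian plane dendroid with totally disconnected, $1$-dimensional endpoint set which contains no Bellamy dendroid.

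\section{Fundamental notions}

All spaces are separable and metrizable. A \textbf{dendroid} is a non-degenerate arcwise connected continuum in which any two subcontinua have connected intersection. Its non-degenerate subcontinua are again dendroids. We write $\alpha(x,y)$ for the unique arc from $x$ to $y$. An \textbf{endpoint} is a point which is interior to no arc, and $E(X)$ is the set of endpoints of $X$. Every arc extends to an arc with both ends in $E(X)$. Dendroids are $1$-dimensional, and plane dendroids do not separate the plane. See \cite[\S\S1--2]{lip} for references.

A dendroid $X$ is \textbf{smooth at $p$} if $x_n\to x$ implies $\alpha(p,x_n)\to\alpha(p,x)$. In that case we write $x\le z$, and say that $z$ is \textbf{above} $x$, when $x\in\alpha(p,z)$. This partial order is closed in $X\times X$, so $\up x=\{z:z\ge x\}$ is a continuum. The maximal points are the members of
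$$E^*=E(X)\setminus\{p\},$$
and every point is below one of them. By \cite[Theorem 10]{ce} there is a compatible metric $d$ for which the \textbf{height} $h(x)=d(p,x)$ is strictly increasing along each arc from $p$. Subcontinua of smooth dendroids are smooth \cite[Corollary 6]{ce}.

A point $x$ of a plane continuum $X$ is \textbf{accessible} if some arc in the plane ends at $x$ and otherwise misses $X$.

\begin{prop}[{\cite[Corollary 7]{lip}}]\label{acc}
If a plane dendroid is smooth at $p$, then each of its endpoints other than $p$ is accessible.
\end{prop}

A space is \textbf{hereditarily disconnected} if its connected subsets are degenerate, and \textbf{totally disconnected} if its clopen sets separate points. The \textbf{Lelek fan} $L$ is the smooth fan with a dense set of endpoints; it is unique up to homeomorphism \cite{bo,wjc}. The space $E(L)$ is totally disconnected and $1$-dimensional \cite{lel}, and is homeomorphic to complete Erd\H{o}s space $\mathfrak E_{\mathrm c}$ \cite{kot}. Let $v$ be the vertex of $L$. We say that a dendroid $X$ \textbf{carries a Lelek fan} if some embedding of $L\setminus\{v\}$ into $X$ maps $E(L)$ into $E(X)$.

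A continuum is \textbf{rational at} $x$ if $x$ has arbitrarily small open neighborhoods with countable boundaries, and \textbf{rational} if this holds at every point. It is \textbf{Suslinian} if every family of pairwise disjoint non-degenerate subcontinua is countable. Rational continua are Suslinian, but not conversely \cite{lel2}.

\begin{prop}[{cf.\ \cite[Proposition 1]{lip}}]\label{sus}
If countably many arcs of a dendroid $X$ cover $X\setminus E(X)$, then $X$ is Suslinian.
\end{prop}

\begin{proof}
Choose a countable dense subset of each arc in the cover. A non-degenerate subcontinuum contains an arc of non-endpoints, so by Baire's theorem it contains one of the chosen points.
\end{proof}

Besides the Schoenflies and $\theta$-curve theorems, we use three classical facts about the plane. Every family of pairwise disjoint simple triods in the plane is countable \cite{triod}. An upper semi-continuous decomposition of the plane into non-separating continua has the plane as its quotient \cite{moore}. Two plane continua with disconnected intersection have a union which separates the plane (Janiszewski; see \cite[\S61]{top}).

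\section{Separation of endpoints}

In this section and the next, $X$ is a plane dendroid which is smooth at $p$. We work in the sphere $S^2=\mathbb R^2\cup\{\infty\}$. Our first goal is Theorem \ref{sep}, which extends \cite[Theorem 12 and Lemma 15]{lip} to arbitrary sets of endpoints. The method is that of \cite[\S4]{lip}.

Let $e,e'\in E^*$ be distinct. By Proposition \ref{acc} there is an arc $\gamma$ from $e$ to $e'$ with $\gamma\cap X=\{e,e'\}$. The simple closed curve $J=\alpha(e,e')\cup\gamma$ has two complementary domains, which we call its \textbf{sides}. A \textbf{crossing} of a side $W$ is an arc which lies in $W$ except for its ends, with one end in $\gamma\setminus\{e,e'\}$ and the other, its \textbf{foot}, in $\alpha(e,e')\setminus\{e,e'\}$.

\begin{lem}\label{cross}
Let $W$ be a side of $J$.
\begin{itemize}
\item[(i)] For each $z\in W\cap E^*$ there is a crossing $\beta$ of $W$ with $\beta\cap E(X)=\{z\}$ and with foot in $\alpha(z,e)$.
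\item[(ii)] Suppose $x\le e'$, $x\not\le e$ and $W\cap E^*\subset\up x$. Then $W$ has a crossing which misses $E(X)$ and whose foot is below $e$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Follow $\alpha(z,e)$ from $z$ to its first point on $J$. This point is neither $e$ nor $e'$, since those are endpoints. By Proposition \ref{acc}, a second arc leaves $z$ and runs in $S^2\setminus X$ until it first meets $\gamma$. Let $\beta$ be the union of the two arcs.

(ii) Let $q$ be the largest point below both $e$ and $e'$, and let $z\in X\cap W\setminus\alpha(p,q)$. Then $z$ is below neither $e$ nor $e'$. Hence $\up z$ misses $J$ and lies in $W$. A maximal point above $z$ is therefore above $x$, so $z$ and $x$ are comparable. As $z\not\le e'$, we have $z\ge x$.

Thus $X\cap W$ is contained in the closed set $\alpha(p,q)\cup\up x$. Any interior point $a$ of $\alpha(q,e)$ is outside this set. By the Schoenflies theorem there is a short arc which starts at $a$ and otherwise lies in $W\setminus X$. Prolong it in $S^2\setminus X$ until it first meets $\gamma$.
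\end{proof}

Suppose that $\beta_1,\beta_2$ are crossings of the two sides $W_1,W_2$, with feet $a_1,a_2$. Each $\beta_i$ cuts $\overline{W_i}$ into closed discs $D_i\ni e$ and $D_i'\ni e'$ which meet in $\beta_i$. Put $D=D_1\cup D_2$ and $D'=D_1'\cup D_2'$. Then $D\cup D'=S^2$, and $D\cap D'\subset\beta_1\cup\beta_2\cup(J\setminus\{e,e'\})$. The set $J\setminus\{e,e'\}$ contains no endpoints. So for every $Y\subset E^*$:
\begin{equation}\label{cut}
\text{if $A$ is clopen in $Y$ and misses $\beta_1\cup\beta_2$, then $A\cap D$ is clopen in $Y$.}
\end{equation}
Note also that $D\cap\alpha(e,e')=\alpha(e,a_1)\cup\alpha(e,a_2)$.

\begin{thm}\label{sep}
Let $Y\subset E^*$ be hereditarily disconnected. Then $Y$ is totally disconnected. Moreover, if $e\in Y$ and $O\subset X$ is an open set containing $\alpha(p,e)$, then there is a clopen subset $C$ of $Y$ with $e\in C\subset O$.
\end{thm}

\begin{proof}
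\textit{Claim 1: $Y$ is totally disconnected.}

\smallskip

Let $Q$ be the intersection of all clopen subsets of $Y$ containing $e$, and suppose $e'\in Q\setminus\{e\}$. Form $J$ as above. Call a crossing \textit{free} if it misses $Q$ and contains at most one endpoint of $X$. If both sides had free crossings, then some clopen $A\supset Q$ would miss both crossings. By \eqref{cut}, $A\cap D$ would be a clopen set containing $e$ but not $e'$.

Hence some side $W$ has no free crossing. Lemma \ref{cross}(i) gives $W\cap E^*\subset Q$, and Lemma \ref{cross}(ii) with $x=e'$ gives $W\cap E^*\ne\varnothing$. So $S=Y\cap\overline W$ is a subset of $Q$ with at least three points. A clopen subset of $S$ which omits $e$ and $e'$ is clopen in $Y$, and is therefore empty. It follows that $S$ has no partition into three non-empty clopen sets. Then $S$ has at most two components, one of which is non-degenerate. This is a contradiction.

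\smallskip

\textit{Claim 2: If $x\not\le e$, then $x\notin\overline C$ for some clopen $C\subset Y$ containing $e$.}

\smallskip

Choose $e'\in E^*$ above $x$ and form $J$. Each side $W_i$ has a crossing $\beta_i$ which contains at most one endpoint and whose foot satisfies $x\notin\alpha(e,a_i)$. Indeed, if some $z\in W_i\cap E^*$ is not above $x$, then use Lemma \ref{cross}(i) and note that $x\notin\alpha(z,e)$. Otherwise use Lemma \ref{cross}(ii). Since $x\in\alpha(e,e')$, we get $x\notin D$. By Claim 1 there is a clopen $A\ni e$ missing $\beta_1\cup\beta_2$. Take $C=A\cap D$.

\smallskip

The theorem follows from Claim 2 and the compactness of $X\setminus O$.
\end{proof}

\begin{lem}\label{two}
Let $Y\subset E^*$ be totally disconnected, and let $0\le s<h(x)$. At most two points $y\in Y\cap\up x$ have the property that every clopen neighborhood of $y$ in $Y$ contains a point of height $\le s$.
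\end{lem}

\begin{proof}
Suppose that $y_1,y_2,y_3$ are three such points. They are the ends of a simple triod in $\up x$. By Proposition \ref{acc} they are also the ends of a simple triod which otherwise misses $X$. The two triods form a $\theta$-curve with one $y_i$ inside each edge.

The connected set $B=\{z\in X:h(z)\le s\}$ misses this curve, so it lies in one complementary domain. We may assume that this domain is bounded by the simple closed curve $J$ through $y_1$ and $y_3$. Then $y_2$ lies in the other component $W$ of $S^2\setminus J$, and $J\cap Y=\{y_1,y_3\}$. Let $A$ be clopen in $Y$, contain $y_2$, and omit $y_1$ and $y_3$. Then $A\cap W$ is a clopen neighborhood of $y_2$ missing $B$, a contradiction.
\end{proof}

\section{Dimension of endpoints}

\subsection{Preliminaries}

Fix a hereditarily disconnected, $1$-dimensional set $Y\subset E^*$. Here \textit{clopen} means clopen in $Y$. As in \cite[Theorem 16]{lip}, the idea is to compare the clopen sets with the height function. We first find endpoints whose clopen neighborhoods realize a whole interval of heights.

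\begin{lem}\label{heights}
There exist $s>0$ and a non-empty set $M\subset Y\cap\{h>s\}$ such that, whenever $C$ is clopen and $e\in C\cap M$,
\begin{itemize}
\item[(i)] $C$ contains a point of height $\le s$, and
\item[(ii)] $C\cap M$ contains a point of height $u$ for every $u\in(s,h(e)]$.
\end{itemize}
\end{lem}

\begin{proof}
For $0<s<t$, call a clopen set $C$ \textit{$(s,t)$-divisible} if there is a clopen $C'\subset C$ with
$$C\cap\{h\ge t\}\subset C'\subset\{h>s\}.$$
This property passes to clopen subsets of $C$. Let $K(s,t)$ be the set of points of $Y$ which belong to no $(s,t)$-divisible set. Then $K(s,t)\subset K(s,u)$ when $s<u\le t$. A point of height less than $t$ has a clopen neighborhood inside $\{h<t\}$ by Theorem \ref{sep}, and that neighborhood is divisible with $C'=\varnothing$. Thus $K(s,t)\subset\{h\ge t\}$.

\smallskip

\textit{Claim 1: There exist $e\in Y$ and $s\in(0,h(e))$ with $e\in K(s,h(e))$.}

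\smallskip

Choose $e\in Y$ and an open $O\ni e$ which contains no clopen neighborhood of $e$. Take $s\in(0,h(e))$ such that $\alpha(p,e)\cap\{h\ge s\}\subset O$. Suppose that $e$ lies in an $(s,h(e))$-divisible set $C$. By Theorem \ref{sep} we may assume $C\subset O\cup\{h<s\}$. Then $e\in C'\subset O$, a contradiction.

\smallskip

\textit{Claim 2: If a clopen set $C$ meets $K=K(s,u)$, then $C\cap K$ contains a point of height exactly $u$.}

\smallskip

Otherwise $C\cap K\subset\{h>u\}$. By the Lindel\"of property, $C\setminus K$ is a union of countably many pairwise disjoint $(s,u)$-divisible sets $C_i$. Let $C_i'$ witness the divisibility of $C_i$, and put
$$C'=(C\cap K)\cup\bigcup_i C_i'.$$
Then $C\cap\{h\ge u\}\subset C'\subset\{h>s\}$. The set $C'$ is open because it equals $(C\cap\{h>u\})\cup\bigcup_iC_i'$. It is closed because $C\setminus C'=\bigcup_i(C_i\setminus C_i')$ is open. So $C$ is $(s,u)$-divisible, although it meets $K$. This is a contradiction.

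\smallskip

With $s$ from Claim 1, let $M=\{e\in Y:h(e)>s\text{ and }e\in K(s,h(e))\}$. If (i) failed, then $C$ would be $(s,h(e))$-divisible with $C'=C$. Part (ii) follows from Claim 2, since $e\in K(s,u)$.
\end{proof}

Fix $r>s$ such that some point of $M$ has height greater than $r$, and let $X_r=h^{-1}\{r\}$. If $h(z)\ge r$, let $\rho(z)$ be the point of $X_r$ below $z$. The map $\rho$ is continuous because the order is closed. For $c\in X_r$ put $\psi(c)=\max h(\up c)$.

Call $e\in M$ \textbf{plain} if $h(e)>r$ and $\up\rho(e)=\alpha(\rho(e),e)$. In this case $\psi(\rho(e))=h(e)$. Let $P=\{\rho(e):e\text{ is plain}\}$.

\begin{lem}\label{plain}
The set $P$ is non-empty. If $c\in P$ and $N$ is an open neighborhood of $c$ in $X_r$, then the closure of $\psi(P\cap N)$ contains $[r,\psi(c)]$.
\end{lem}

\begin{proof}
Fix $r'\in(s,r)$. Suppose that $e\in M$ has height greater than $r$ and is not plain. Then some $z\ge\rho(e)$ is incomparable with $e$. If $x$ is the point of height $r'$ below $e$, then $\alpha(x,e)\cup\alpha(x,z)$ is a simple triod in $\up x$. The sets $\up x$ with $h(x)=r'$ are pairwise disjoint, so only countably many of them contain triods. Each contains at most two points of $M$, by Lemmas \ref{two} and \ref{heights}(i). Therefore all but countably many points of $M\cap\{h>r\}$ are plain. By Lemma \ref{heights}(ii), $P\ne\varnothing$.

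Now let $c=\rho(e)$ with $e$ plain. The closed set $\rho^{-1}(X_r\setminus N)$ misses $\alpha(p,e)$, so by Theorem \ref{sep} it misses a clopen set $C\ni e$. By Lemma \ref{heights}(ii), $C$ contains plain points of all but countably many heights in $(r,h(e)]$. Their images under $\rho$ lie in $P\cap N$.
\end{proof}

\subsection{Results}

\begin{thm}\label{fan}
Let $X$ be a smooth plane dendroid. If $E(X)$ has a hereditarily disconnected subset of dimension $1$, then $X$ carries a Lelek fan.
\end{thm}

\begin{proof}
Adding one point to a zero-dimensional space does not raise its dimension \cite[Corollary 1.3.5]{eng}. So we may assume that the subset omits $p$, and use the notation of \S4.1.

We choose non-empty finite sets $P_1\subset P_2\subset\cdots\subset P$, and open subsets $N_1\supset N_2\supset\cdots$ of $X_r$ with $P_n\subset N_n$, such that:
\begin{itemize}
\item[(I)] if $c\in\overline{N_n}$, then any two points of $\up c$ with equal height are less than $1/n$ apart;
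\item[(II)] if $c\in\overline{N_n}$, then every point of $\up c$ is at distance less than $1/n$ from $\rho^{-1}(P_n)$;
\item[(III)] if $c\in P_n$ and $t\in[r,\psi(c)]$, then some $c'\in P_{n+1}$ satisfies $d(c,c')<1/n$ and $|\psi(c')-t|<1/n$.
\end{itemize}
Begin with any one-point set $P_1\subset P$. Suppose that $P_n$ has been chosen. The points $c\in X_r$ which violate the conclusion of (I) or (II) form a closed set, because the order is closed and $X$ is compact. This set misses $P_n$, so $N_n$ can be chosen. Lemma \ref{plain} then provides $P_{n+1}\subset N_n$ satisfying (III).

Let $P_\infty=\bigcup_nP_n$, $K=\overline{P_\infty}$ and $Z=\rho^{-1}(K)$. Then $Z$ is compact, and $K\subset\overline{N_n}$ for every $n$. By (I), the map $z\mapsto\langle\rho(z),h(z)\rangle$ is one-to-one on $Z$. It is therefore a homeomorphism of $Z$ onto
$$\Gamma=\{\langle c,t\rangle:c\in K,\ r\le t\le\psi(c)\}.$$
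The points $\langle c,\psi(c)\rangle$ correspond to maximal points of $X$, hence to endpoints of $X$. By (II), the part of $\Gamma$ over $P_\infty$ is dense in $\Gamma$. By (III), the points $\langle c,\psi(c)\rangle$ with $c\in P_\infty$ are dense in that part.

The compact set $X_r$ contains no arc and hence no non-degenerate continuum. So $K$ embeds into the Cantor set. Shrinking $K\times\{r\}$ to a point now turns $\Gamma$ into a subcontinuum of the Cantor fan whose endpoints are dense. This is the Lelek fan. Thus $Z\setminus X_r$ is a copy of $L\setminus\{v\}$ whose endpoints belong to $E(X)$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a smooth plane dendroid. Then $E(X)$ is $1$-dimensional if and only if
\begin{itemize}
\item[(a)] $E(X)$ contains a non-degenerate connected set, or
\item[(b)] $X$ carries a Lelek fan.
\end{itemize}
\end{thm}

\begin{proof}
If $E(X)$ is $1$-dimensional and (a) fails, apply Theorem \ref{fan}. Conversely, each of (a) and (b) provides a $1$-dimensional subset of $E(X)$.
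\end{proof}

This contains Lipham's theorem. In case (a), the closure of the connected set is a Bellamy dendroid. In case (b), regard $L$ as a subcontinuum of the Cantor fan. Uncountably many of its legs reach some fixed positive level. These legs are indexed by a compact set, so they yield a Cantor set of arcs in $L\setminus\{v\}$.

\begin{cor}
For a smooth plane dendroid $X$ the following are equivalent:
\begin{itemize}
\item[(i)] $E(X)$ has a hereditarily disconnected subset of dimension $1$;
\item[(ii)] $E(X)$ contains a copy of $\mathfrak E_{\mathrm c}$;
\item[(iii)] $X$ carries a Lelek fan.
\end{itemize}
If $X$ is Suslinian, then every non-empty hereditarily disconnected subset of $E(X)$ is zero-dimensional.
\end{cor}

\begin{proof}
Theorem \ref{fan} gives (i)$\Rightarrow$(iii), and (iii)$\Rightarrow$(ii)$\Rightarrow$(i) because $E(L)$ is homeomorphic to $\mathfrak E_{\mathrm c}$. Condition (iii) makes $X$ non-Suslinian.
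\end{proof}

\begin{rem}
The vertex has to be left out in (b). Place the set $K$ above in $[0,1]$, and form the comb $\Gamma\cup([0,1]\times\{r\})$. This smooth plane dendroid has a hereditarily disconnected, $1$-dimensional endpoint set. It contains no Lelek fan, since no four arcs in it meet only at a common end.
\end{rem}

\section{Rational dendroids}

In this section $X$ is an arbitrary dendroid. We show that countably many endpoints can be cleared out of a zero-dimensional separator.

\begin{lem}\label{clear}
Let $U$ and $V$ be disjoint open subsets of $X$. Suppose that $F=X\setminus(U\cup V)$ contains no arc and only countably many endpoints. For every open $G\supset F$ there are disjoint open sets $U'$ and $V'$ which cover $E(X)$ and agree with $U$ and $V$, respectively, outside of $G$.
\end{lem}

\begin{proof}
We first remove a single endpoint $e\in F$. Any two non-degenerate subcontinua containing $e$ have an arc in common, for otherwise $e$ would be interior to an arc. The compact sets $U\cup F$ and $V\cup F$ meet only in $F$. So $\{e\}$ is a component of one of them, say of $U\cup F$. Then $U\cup F$ has a relatively clopen subset $C$ with $e\in C\subset G$. The sets
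$$U\setminus C,\qquad V\cup C,\qquad F\setminus C$$
partition $X$. The first is open, and the second is open because its complement is $(U\cup F)\setminus C$. The third omits $e$, and nothing has changed outside of $G$.

If $F\cap E(X)=\varnothing$ there is nothing to prove, so list its points as $e_1,e_2,\ldots$, allowing repetitions. Start with $(U_0,V_0,F_0,G_0)=(U,V,F,G)$. At step $n$, remove $e_n$ from $F_{n-1}$, if it is present, by a change inside $G_{n-1}$. This gives a partition $U_n,V_n,F_n$. Then choose an open set $G_n\supset F_n$ within distance $1/n$ of $F$, such that $\overline{G_n}\subset G_{n-1}\setminus\{e_n\}$.

The open sets $U_n\setminus\overline{G_n}$ increase with $n\ge1$, as do the sets $V_n\setminus\overline{G_n}$. Let $U'$ and $V'$ be their respective unions. These are disjoint, and they cover the complement of $\bigcap_n\overline{G_n}$, which is a subset of $F\setminus E(X)$.
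\end{proof}

\begin{thm}\label{rat}
If a dendroid $X$ is rational at $e\in E(X)$, then $E(X)$ is zero-dimensional at $e$. In particular, the endpoint set of every rational dendroid is zero-dimensional.
\end{thm}

\begin{proof}
Given an open $O\ni e$, take an open $U\ni e$ with countable boundary and $\overline U\subset O$. Apply Lemma \ref{clear} with $V=X\setminus\overline U$ and $G=O\setminus\{e\}$. Then $e\in U'\subset O$, and $U'\cap E(X)$ is clopen in $E(X)$.
\end{proof}

\begin{cor}\label{nocut}
If $X$ is a dendroid and $E(X)$ is connected, then no countable set separates $X$.
\end{cor}

\begin{proof}
The continuum $\overline{E(X)}$ contains every arc joining two endpoints, so $E(X)$ is dense. A countable separating set would give disjoint non-empty open sets $U,V$ whose union has countable complement. Apply Lemma \ref{clear} with a set $G$ that omits a point of $U$ and a point of $V$. Then $U'$ and $V'$ disconnect $E(X)$.
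\end{proof}

\section{Bellamy dendroids}

By Theorem \ref{rat}, no Bellamy dendroid is rational. We now construct one that is Suslinian.

\subsection{Dendroids from functions}

Let $\mathbb T$ be the circle $[0,1]/\{0,1\}$, and let $\langle\theta,r\rangle$ denote the point of the plane with argument $2\pi\theta$ and modulus $r$. Consider an upper semi-continuous (USC) function $\varphi:\mathbb T\to(0,\infty)$ such that:
\begin{itemize}
\item[(A)] $\varphi$ has lower limit $0$ on each side of the point $0$;
\item[(B)] every $\theta\in\mathbb T$ is approached from each side by points at which $\varphi$ is less than $\varphi(\theta)$.
\end{itemize}
The set $H=\{\langle\theta,r\rangle:0\le r\le\varphi(\theta)\}$ is compact and star-shaped. Decompose the plane into the points outside of $H$ and the components of the intersections of $H$ with the circles about the origin, including the origin itself.

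By (A), every element is a point or an arc. A Hausdorff limit of elements contained in $H$ is a subcontinuum of $H$ on one circle, so it lies in a single element. The decomposition is therefore upper semi-continuous, and by Moore's theorem we may regard the quotient map as a map $\Pi:\mathbb R^2\to\mathbb R^2$. Put
$$X_\varphi=\Pi(H),\qquad p=\Pi\langle0,0\rangle,\qquad e_\theta=\Pi\langle\theta,\varphi(\theta)\rangle.$$

\begin{prop}\label{model}
$X_\varphi$ is a plane dendroid which is smooth at $p$. Its endpoints are the points $e_\theta$, and $E(X_\varphi)$ is homeomorphic to the graph of $\varphi$. If $\varphi$ has only countably many discontinuities, then $X_\varphi$ is Suslinian.
\end{prop}

\begin{proof}
The map $\Pi$ is one-to-one on each radial segment of $H$. So $X_\varphi$ is a union of arcs $A_\theta$ from $p$ to $e_\theta$. Its complement $\Pi(\mathbb R^2\setminus H)$ is connected. The complement is also dense, because every element of the decomposition meets the closure of $\mathbb R^2\setminus H$. Hence no subcontinuum of $X_\varphi$ separates the plane, and $X_\varphi$ is a dendroid by Janiszewski's theorem.

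Suppose $x_n\to x$ in $X_\varphi$. Every subsequence has a further subsequence with preimages $z_n\in H$ converging to a preimage $z$ of $x$. The radial segments to $z_n$ converge to the radial segment to $z$, and so do their images. This proves smoothness.

By (B), the preimage of $e_\theta$ is a single point. Thus $e_\theta$ lies on no other arc $A_{\theta'}$, so it is maximal and is an endpoint. By (A), $A_0\cap A_\theta=\{p\}$ for $\theta\ne0$, so $p$ is not an endpoint. Every remaining point is interior to some $A_\theta$. The closed map $\Pi$ restricts to a homeomorphism on the saturated set $\{\langle\theta,\varphi(\theta)\rangle:\theta\in\mathbb T\}$, which is a copy of the graph.

Finally, let $D$ be a countable dense subset of $\mathbb T$ containing all discontinuities. If $r<\varphi(\theta)$ and $\theta\notin D$, then $\varphi>r$ on an interval around $\theta$. So $\Pi\langle\theta,r\rangle\in A_q$ for any $q\in D$ in that interval. Hence the arcs $A_q$ with $q\in D$ cover all non-endpoints, and Proposition \ref{sus} applies.
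\end{proof}

\subsection{Main example}

\begin{lem}\label{fun}
There is a USC function $\varphi:\mathbb T\to(0,1]$ with only countably many discontinuities which satisfies \textnormal{(A)}, \textnormal{(B)} and
\begin{itemize}
\item[(C)] for every $\theta\in\mathbb T$, the number $\varphi(\theta)$ is a cluster value of $\varphi$ on each side of $\theta$.
\end{itemize}
\end{lem}

\begin{proof}
Define $w:[0,1]\to(0,1]$ by $w(0)=w(1)=1$ and
$$w(x)=1-(1-u)\sin^2(1/u),\qquad u=x(1-x),\quad 0<x<1.$$
Then $w$ is continuous on $(0,1)$, and both $0$ and $1$ are cluster values of $w$ at each end. For an open interval $J$, let $w_J$ be $w$ transferred affinely to $\overline J$.

We define families $\mathscr I_n$ of disjoint open subintervals of $(0,1)$ with $D_n=[0,1]\setminus\bigcup\mathscr I_n$ countable, numbers $m_I$ for $I\in\mathscr I_n$, and USC functions $f_n$ on $[0,1]$. For each $I\in\mathscr I_n$ we require:
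\begin{itemize}
\item[($*$)] $f_n$ is continuous on $I$, and $f_n>m_I$ on $\overline I$. As $\theta$ tends within $I$ to an end $a$ of $I$, both $m_I$ and $f_n(a)$ are cluster values of $f_n(\theta)$.
\end{itemize}
Begin with $\mathscr I_0=\{(0,1)\}$, $m_{(0,1)}=0$ and $f_0=w$.

Given $I\in\mathscr I_n$, cut it into open intervals along a set of points that accumulates exactly at the two ends of $I$. Include among the cut points, for each end $a$, a sequence tending to $a$ along which $f_n\to f_n(a)$. Add enough further cut points that each piece $J$ has length less than $2^{-n}$, and that the oscillation of $f_n$ on $\overline J$ is less than $2^{-n}$. The pieces of all $I\in\mathscr I_n$ form $\mathscr I_{n+1}$. For each piece $J$ of $I$, choose $m_J$ with
$$m_I<m_J<\min_{\overline J}f_n\le\max_{\overline J}f_n<m_J+2^{-n}.$$
Put $f_{n+1}=f_n$ on $D_{n+1}$, and
$$f_{n+1}=m_J+(f_n-m_J)\,w_J\quad\text{on each }J\in\mathscr I_{n+1}.$$
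Then $f_{n+1}\le f_n$, with equality on $D_{n+1}$, so $f_{n+1}$ is USC. Condition ($*$) holds for $J$ because $f_n$ is continuous on $\overline J$.

The decreasing limit $\varphi=\lim f_n$ is USC and equals $f_n$ on $D_{n+1}$. As $\varphi(0)=\varphi(1)$, it is a function on $\mathbb T$. Let $I\in\mathscr I_n$. Induction on $k-n$ shows that $f_k>m_I$ on $I$ for all $k\ge n$, so $\varphi\ge m_I$ on $I$. Applying this to the pieces of $I$, and using $\varphi=f_n$ at the cut points, we obtain the strict inequality
\begin{equation}\label{strict}
m_I<\varphi\le f_n\quad\text{on }I.
\end{equation}
Let $a$ be an end of $I$. From ($*$), \eqref{strict} and the choice of cut points,
\begin{equation}\label{ends}
m_I<\varphi(a),\text{ and both are cluster values of $\varphi$ at $a$ from within $I$.}
\end{equation}
With $I=(0,1)$, these statements give $\varphi>0$ and (A).

Let $D=\bigcup_nD_n$. Each point of $D$ is, on each of its two sides, an end of one of our intervals. So (B) and (C) hold there by \eqref{ends}.

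If $\theta\notin D$, then $\theta$ lies in some $J\in\mathscr I_{n+1}$ for every $n$. On $J$ we have $m_J<\varphi<m_J+2^{-n}$. Hence $\varphi$ is continuous at $\theta$, and (C) holds. Since $\varphi(\theta)>m_J$, \eqref{ends} gives points of $J$ on both sides of $\theta$ at which $\varphi<\varphi(\theta)$. They are within $2^{-n}$ of $\theta$, and (B) follows.
\end{proof}

\begin{exa}\label{bel}
There is a Suslinian Bellamy dendroid whose accessible points are precisely its endpoints.
\end{exa}

\begin{proof}
Let $X=X_\varphi$ with $\varphi$ from Lemma \ref{fun}. By Proposition \ref{model}, $X$ is a Suslinian smooth plane dendroid.

\smallskip

\textit{Claim 1: $E(X)$ is connected.}

\smallskip

We show that the graph of $\varphi$ is connected, by the classical argument of \cite{ks}. Suppose that it is partitioned into two non-empty open sets, with projections $S,S'\subset\mathbb T$. Every point of continuity is interior to $S$ or to $S'$. So the non-empty compact set $F=\overline S\cap\overline{S'}$ is countable, and has an isolated point $\theta$. Say $\theta\in S$. A short open interval on either side of $\theta$ misses $F$, so it lies wholly in $S$ or wholly in $S'$. By (C), both intervals meet $S$. Thus $\theta\notin\overline{S'}$, a contradiction.

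\smallskip

\textit{Claim 2: A point $x\in X$ is accessible if and only if it is an endpoint.}

\smallskip

Endpoints are accessible by Proposition \ref{acc}. Suppose that $x$ is accessible and is not an endpoint. An arc of access lifts to a path $\tau\mapsto\langle\Theta(\tau),R(\tau)\rangle$, $0\le\tau<1$, in $\mathbb R^2\setminus H$, whose cluster points as $\tau\to1$ lie in $\Pi^{-1}(x)$. So $R(\tau)$ converges to the common modulus $r$ of the points of $\Pi^{-1}(x)$.

Let $\theta$ be a cluster point of $\Theta(\tau)$. Then $x=\Pi\langle\theta,r\rangle$, and $r<\varphi(\theta)$ since $x$ is not an endpoint. Fix $t\in(r,\varphi(\theta))$. Eventually $\varphi(\Theta(\tau))<R(\tau)<t$, so that $\Theta(\tau)$ stays in one complementary interval of the closed set $\{\varphi\ge t\}$. By (C), this closed set accumulates at $\theta$ from both sides. Hence $\theta$ is not in the closure of that interval, a contradiction.
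\end{proof}

Example \ref{bel} satisfies (a) but not (b) of Theorem \ref{main}, and the Lelek fan satisfies (b) but not (a). By Corollary \ref{nocut}, the example is also a Suslinian plane continuum which no countable set separates.

\begin{rem}\label{hairs}
Merely containing a Bellamy dendroid does not make $E(X)$ one-dimensional. List the set $D$ from Lemma \ref{fun} as $q_1,q_2,\ldots$, and obtain $\tilde\varphi$ from $\varphi$ by adding $2^{-n}$ at $q_n$. This function is USC and satisfies (A). Its star-shaped set contains no new arcs of circles about the origin, because $H$ is closed and $D$ is countable. So (B) holds, the decomposition is unchanged, and $X_\varphi\subset X_{\tilde\varphi}$.

In the graph of $\tilde\varphi$, the points over $D$ are isolated, and $\tilde\varphi$ is continuous off $D$. Intervals with ends in $D$ therefore give clopen neighborhood bases at the remaining points. Thus $E(X_{\tilde\varphi})$ is zero-dimensional.

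In particular, the statement in \cite[Theorem 20]{lip} that hereditary disconnectedness of $E(X)$ excludes Bellamy subdendroids needs the proviso that their endpoints be endpoints of $X$. The main theorem of \cite{lip} uses only the opposite implication.
\end{rem}

\section{Dendroids which are not smooth}

The endpoint set in the next example is $1$-dimensional for the same reason as Kuratowski's totally disconnected graph \cite{kur}: a separation at one scale is inherited at a smaller scale. Related constructions of Suslinian continua appear in \cite{cl,bur}. In this section $\langle\cdot,\cdot\rangle$ denotes Cartesian coordinates.

\begin{exa}\label{nonsmooth}
There is a Suslinian plane dendroid $X$ such that $E(X)$ is totally disconnected and $1$-dimensional, and no non-degenerate subcontinuum of $X$ has a connected endpoint set.
\end{exa}

\begin{proof}
Let $R=[-1,1]\times[0,1]$, $a=\langle-1,0\rangle$ and $y=\langle0,1\rangle$. Let $T$ be the triod $([-1,1]\times\{0\})\cup(\{0\}\times[0,1])$, and let $T^\pm$ be its arc from $\langle\pm1,0\rangle$ to $y$. For each integer $j=\pm k$ with $k\ge1$, put $\delta=1/(4k^2)$ and define an embedding $g_j:R\to R\setminus T$ and an arc $S_j$ by
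\begin{align*}
g_j\langle u,w\rangle&=\big\langle\pm(1-x),\ x^{2k}+w(x^{2k-1}-x^{2k})\big\rangle,\quad\text{where }x=\tfrac12+(\tfrac12-\delta)u,\\
S_j&=\{\langle\pm(1-x),x^{2k}\rangle:0\le x\le\delta\}.
\end{align*}
The discs $g_j(R)$ are pairwise disjoint. The arc $S_j$ joins $\langle\pm1,0\rangle$ to $g_j(a)$, and otherwise misses $T$, the discs and the other arcs $S_i$. Since $(1-\delta)^{2k}\to1$,
\begin{equation}\label{conv}
\text{both $S_j\cup g_j(R)$ and $g_j(T)$ converge to $T^\pm$ as $j\to\pm\infty$.}
\end{equation}

For a finite word $\sigma=j_1\ldots j_n$, possibly empty, let $g_\sigma=g_{j_1}\circ\cdots\circ g_{j_n}$. Write $R_\sigma$, $T_\sigma$, $a_\sigma$, $y_\sigma$ for the images of $R$, $T$, $a$, $y$ under $g_\sigma$. The triods $T_\sigma$ are pairwise disjoint. We call the arcs $g_\sigma(S_j)$ \textit{stalks}.

Each $g_j$ multiplies differences of first coordinates by at most $1/2$. So for an infinite word $\xi$, the set $\bigcap_nR_{\xi|n}$ lies in a vertical line. Each $g_j$ also maps vertical segments to vertical segments, multiplying lengths by at most $1/4$. Applying this to the tails of $\xi$, we see that $\bigcap_nR_{\xi|n}$ is a single point $x_\xi$.

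Let $X_0=R$ and $X_{n+1}=T\cup\bigcup_j(S_j\cup g_j(X_n))$. By \eqref{conv} this is a decreasing sequence of continua. Its intersection $X$ consists of the points $x_\xi$ and the union $N$ of all triods $T_\sigma$ and all stalks. For non-empty $\sigma$, the only boundary point of $X\cap R_\sigma$ in $X$ is $a_\sigma$. Likewise the \textit{branch} $g_\sigma(S_j)\cup(X\cap R_{\sigma j})$ has just one boundary point, where it meets $T_\sigma$. Every interior point of a stalk separates $X$.

\smallskip

\textit{Claim 1: $X$ is a Suslinian dendroid, and its endpoints are the points $y_\sigma$ and $x_\xi$.}

\smallskip

The set $N$ is an increasing union of finite trees $N_m$, each formed by finitely many triods, including $T$, and the stalks connecting them. Arcs joining consecutive points $a_{\xi|n}$ lie in $R_{\xi|n}$ and concatenate to a path ending at $x_\xi$. So $X$ is arcwise connected.

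Each $N_m$ is obtained from $X$ by deleting countably many disjoint open sets with one-point boundaries in $N_m$, namely branches without their boundary points. Deleting finitely many of these from a continuum $K$ which meets $N_m$ leaves a continuum. Hence $K\cap N_m$ is connected for every subcontinuum $K$.

If $K$ and $K'$ are non-degenerate subcontinua, it follows that $K\cap K'\cap N$ is connected. This set is dense in $K\cap K'$, because a non-degenerate continuum containing $x_\xi$ contains $a_{\xi|n}$ for all large $n$. Therefore $X$ is a dendroid.

Each $x_\xi$ has small neighborhoods with one-point boundaries, so it is an endpoint. If $y_\sigma$ were interior to an arc, then it would be interior to an arc with both ends in $N$, and so to an arc in some $N_m$. This is impossible, so $y_\sigma$ is an endpoint. Every other point of $N$ is interior to an arc of $N$. By Proposition \ref{sus}, $X$ is Suslinian.

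\smallskip

\textit{Claim 2: $E(X)$ is totally disconnected and $1$-dimensional.}

\smallskip

The sets $E(X)\cap R_\sigma$ are clopen in $E(X)$ and separate its points. Suppose that $C$ is clopen in $E(X)$, with $y\in C$ and $a\notin\overline C$. The sets $C$ and $(E(X)\setminus C)\cup\{a\}$ are separated, so they lie in disjoint open subsets $U$ and $V$ of $X$. Call a word $\sigma$ \textit{split} if $T_\sigma$ meets both $U$ and $V$. The empty word is split.

If $\sigma$ is split, then the endpoint $y_\sigma$ lies in one of $U$ and $V$, and some point of $T_\sigma$ lies in the other. These two points belong to a common arc $g_\sigma(T^\pm)$. By \eqref{conv}, $\sigma j$ is split for some $j$. So there is an infinite word $\xi$ all of whose initial segments are split, and then $x_\xi\in\overline U\cap\overline V$. This contradicts $x_\xi\in U\cup V$. Hence $E(X)$ is not zero-dimensional at $y$.

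\smallskip

\textit{Claim 3: If $K$ is a non-degenerate subcontinuum of $X$, then $E(K)$ is not connected.}

\smallskip

If $K$ contains a subarc of a stalk, then an interior point of that subarc separates $K$. Otherwise any two points of $K\cap N$ lie in the same triod $T_\sigma$. As $K\cap N$ is dense in $K$, the continuum $K$ is then a tree, and again some point separates it. Now apply Corollary \ref{nocut}.
\end{proof}

\begin{rem}
Example \ref{nonsmooth} contains no Bellamy dendroid and no Cantor set of arcs, so both Lipham's theorem and Theorem \ref{main} fail for general plane dendroids. Its endpoint set is $1$-dimensional at only countably many points. This is unavoidable: by \cite[Theorem A]{bur}, a totally disconnected Borel subset of a Suslinian plane continuum is zero-dimensional at all but countably many points.
\end{rem}

\section{Questions}

Two problems are left open by the examples above. For the second, recall that smooth dendroids are contractible.

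\begin{que}
Does every Bellamy dendroid contain a Suslinian Bellamy dendroid?
\end{que}

\begin{que}
Does Theorem \ref{main} hold for all contractible plane dendroids?
\end{que}

\end{document}
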